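\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\MdR}{M_{\mathrm{dR}}}
\newcommand{\MHod}{M_{\mathrm{Hod}}}
\newcommand{\MH}{M_{\mathrm{H}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{An elementary proof of Simpson's closedness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simpson conjectured that the Lagrangian leaf attached to a stable
$\C^*$-fixed Higgs bundle on a compact Riemann surface is closed in the
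de Rham moduli space. Dimakis and Schulz treated rank two by WKB analysis,
and Hu proved the conjecture in all ranks using Quillen metrics and local
index theory. We give a short algebraic proof in all ranks. The obstruction
to closedness is the degree of a vector bundle on the curve. We observe
that this bundle is a direct summand of the associated graded of a sheaf
with connection, so its degree vanishes by the residue theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus at least $2$, viewed as a
projective curve. Let $\MHod$ be the moduli space of semistable
$\lambda$-connections of rank $n$ and degree $0$ on $X$, with structure
group $\GL_n$ or $\SL_n$. Its fibres over $\lambda=0$ and $\lambda=1$ are
the moduli space $\MH$ of Higgs bundles and the moduli space $\MdR$ of flat
connections. The group $\C^*$ acts by
$\xi\cdot(\lambda,V,\nabla)=(\xi\lambda,V,\xi\nabla)$. For a fixed point
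$p_0\in\MH$, put
\[
 W^1(p_0)=\Bigl\{\,y\in\MdR : \lim_{\xi\to0}\xi\cdot y=p_0\,\Bigr\}.
\]
When $p_0$ is stable, $W^1(p_0)$ is a locally closed holomorphic Lagrangian
submanifold of $\MdR$. This is due to Simpson
\cite[Proposition 5.1, Lemma 7.3]{S10} and Collier--Wentworth
\cite[Proposition 1.2, Theorem 1.4]{CW}. Simpson conjectured that it is
closed \cite[Introduction and Question 7.4]{S10}.

\begin{theorem}\label{main}
For every $n$ and every stable $\C^*$-fixed point $p_0\in\MH$, the set
$W^1(p_0)$ is Zariski closed in $\MdR$. In particular, this holomorphic
Lagrangian is a closed submanifold in the classical topology.
\end{theorem}

Here $\MdR$ is the whole moduli space, reducible connections included.

\subsection*{Previous proofs}
The case $n=2$ is the main theorem of Dimakis and Schulz \cite{DS}. Their
argument builds on \cite{Sch}. It uses the conformal limit of \cite{CW},
WKB asymptotics of holonomy, and trace coordinates on the character
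variety.

The best previous result is due to Hu \cite{Hu}, who proved the theorem for
all $n$. (Hu reports that Dimakis independently found a proof with a
similar framework.) Hu reduces to a one-parameter degeneration and compares
two lattices in a constant family of Higgs bundles. An argument in the
spirit of Langton \cite{La} shows that the lattices agree up to scaling,
provided that a certain degree vanishes. This vanishing is the hard part.
Its proof \cite[\S\S2--3 and Lemma 4.1]{Hu} uses the determinant of
cohomology with its Quillen metric, the Bismut--Gillet--Soul\'e anomaly and
curvature formulas, an equivariant local index theorem, a harmonic normal
form for families of filtered bundles, and a period computation.

\subsection*{What is new}
The contribution of this note is the proof. The reduction to lattices and
the final use of stability run parallel to \cite[Lemma 4.2 and \S5]{Hu},
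and are proved in full below. The new ingredient is the direct sum
decomposition \eqref{split}. Together with the trace computation in
Lemma~\ref{weil}, it gives the vanishing of the degree and so replaces all
of the analysis and index theory listed above. No result of \cite{DS},
\cite{Sch} or \cite{Hu} is used.

The idea is clearest when $p_0=(E,0)$ with $E$ a stable bundle. Let $V$ be
a family of bundles with connection over the local ring $R$ of a smooth
curve, with parameter $t$, whose underlying bundle is $E$ for $t\neq0$.
After scaling, $E\otimes t^NR\subseteq V\subseteq E\otimes R$ for some $N$.
Now forget the $R$-module structure. As a sheaf on $X$,
\[
 V=Q\oplus(E\otimes t^NR),\qquad
 Q=V\cap(E\oplus tE\oplus\dots\oplus t^{N-1}E).
\]
A direct summand of a sheaf with connection has a connection, so
$\deg Q=0$. Stability of $E$ then forces $V=E\otimes t^jR$ for some $j$,
and the bundle at $t=0$ is again $E$. The general proof is this argument
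with a filtration carried along.

\section{Conventions and standard facts}

Write $\Omega=\Omega^1_X$. From now on $(E,\theta)$ is a stable Higgs bundle
of degree $0$ representing $p_0$. We use stability in the following form:
\begin{equation}\label{stable}
 \deg I<0\quad\text{for every $\theta$-invariant coherent subsheaf }
 0\neq I\subsetneq E.
\end{equation}
This follows from the usual condition on subbundles by passing to the
saturation of $I$.

Let $\nabla\colon V\to V\otimes\Omega$ be a connection on a quasi-coherent
sheaf $V$ on $X$. A \emph{transverse filtration} is a finite filtration
$V=F^0\supseteq F^1\supseteq\dots\supseteq F^m=0$ by quasi-coherent
subsheaves with $\nabla F^k\subseteq F^{k-1}\otimes\Omega$ for $k\ge1$.
On $\gr V=\bigoplus_k\gr^kV$, where $\gr^kV=F^k/F^{k+1}$, the connection
induces an $\cO_X$-linear Higgs field of degree $-1$, also written
$\theta$. The same definitions apply to families, with connections taken
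along $X$.

A vector bundle with connection is \emph{of type $E$} if it has a
transverse filtration such that $(\gr V,\theta)\cong(E,\theta)$. Since $E$
is locally free, such a filtration is a filtration by subbundles.

The $\SL_n$ moduli space is the closed $\C^*$-invariant subspace of the
$\GL_n$ moduli space on which the determinant $\lambda$-connection is
trivial. Its leaves are the intersections of this subspace with the $\GL_n$
leaves. It therefore suffices to treat $\GL_n$. We need two standard facts,
only in order to translate Theorem~\ref{main} into a statement about
bundles.

\begin{itemize}
\item[(A)] \emph{Construction of $\MdR$}
\cite[I, Theorem 4.10; II, Theorem 6.13]{S94}. Rank $n$ bundles with
connection, framed at a point of $X$, have a quasi-projective fine moduli
scheme $S$. The map $q\colon S\to\MdR$ is a good quotient by the group
$\GL_n$ of changes of frame. In particular $q$ is surjective and sends
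closed invariant sets to closed sets.

\item[(B)] \emph{Computation of the limit}
\cite[Theorem 2.5 and proof of Lemma 4.1]{S10}. Every bundle with
connection $(V,\nabla)$ has a transverse filtration by subbundles for which
$(\gr V,\theta)$ is semistable. For any such filtration,
$\lim_{\xi\to0}\xi\cdot[V,\nabla]=[\gr V,\theta]$.
\end{itemize}

In rank two, one may take the Harder--Narasimhan filtration of $V$ in (B).
A semistable Higgs bundle that defines the same point of $\MH$ as a stable
one is isomorphic to it. Hence (B) gives
\begin{equation}\label{leaf}
 [V,\nabla]\in W^1(p_0)\iff (V,\nabla)\text{ is of type }E.
\end{equation}

\section{Direct summands have degree zero}

A direct summand of a vector bundle with connection has degree zero. This
is the easy half of the criterion of Weil \cite{We} and Atiyah \cite{At}.
We need a filtered version in which the ambient sheaf may have infinite
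rank.

\begin{lemma}\label{weil}
Let $V$ be a quasi-coherent sheaf on $X$ with a connection and a transverse
filtration. Suppose that $\gr V=Q\oplus Q'$, where $Q$ and $Q'$ are
$\theta$-invariant, $Q$ is a vector bundle of finite rank, and $Q'$ is a
possibly infinite direct sum of vector bundles. Then $\deg Q=0$.
\end{lemma}

\begin{proof}
We construct a connection on $\det Q$. Let $i\colon Q\to\gr V$ be the
inclusion and $\pi\colon\gr V\to Q$ the projection. Both commute with
$\theta$.

Over an affine open set $U\subset X$, the sections of $\gr V$ form a
projective $\cO_X(U)$-module, and hence so do the sections of each summand
$\gr^kV$. We can therefore split each surjection $F^k\to\gr^kV$ over $U$.
Together these splittings give an isomorphism
$\sigma\colon\gr V|_U\to V|_U$. By transversality, the decomposition of
$\sigma^{-1}\nabla\sigma$ according to the grading has the form
\[
 \sigma^{-1}\nabla\sigma=\theta+D_\sigma+(\text{terms of degree}\geq1),
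\]
with $D_\sigma$ of degree $0$. The Leibniz term $v\otimes df$ has the same
degree as $v$, so $D_\sigma$ is a connection. Thus $\pi D_\sigma i$ is a
connection on $Q|_U$.

Any other splitting has the form $\sigma'=\sigma a$, where
$a=1+u+(\text{terms of degree}\geq2)$ is $\cO_X$-linear and $u$ has degree
$1$. The degree $0$ part of the identity
$a\,(\sigma'^{-1}\nabla\sigma')=(\sigma^{-1}\nabla\sigma)\,a$ reads
$D_{\sigma'}+u\theta=D_\sigma+\theta u$. Hence
\[
 \pi D_{\sigma'}i-\pi D_\sigma i=\pi(\theta u-u\theta)i
 =\bigl[\theta|_Q,\ \pi u i\bigr].
\]
The right side is a commutator on the finite rank bundle $Q$, so its trace
is zero. The induced local connections on $\det Q$ therefore agree on
overlaps, and they glue to a connection $D$ on $\det Q$.

Let $e$ be a nonzero rational section of $\det Q$, and write
$De=e\otimes\omega$. The residue of $\omega$ at each point is the order of
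$e$ at that point. The residue theorem gives $\deg Q=0$.
\end{proof}

\section{Specialization}

Let $R$ be the local ring of a smooth complex algebraic curve at a closed
point, with uniformizer $t$ and fraction field $K$. Put
$X_R=X\times\Spec R$ and $X_K=X\times\Spec K$. Let $E_R$ and $E_K$ be the
pullbacks of $E$, with the constant Higgs field $\theta$.

\begin{proposition}\label{spec}
Let $V$ be a vector bundle on $X_R$ with a connection along $X$. Suppose
that its generic fibre $V_K$ has a transverse filtration $F_K^\bullet$ with
$(\gr V_K,\theta)\cong(E_K,\theta)$. Then the special fibre $V/tV$ is of
type $E$.
\end{proposition}

\begin{proof}
\emph{Step 1: a lattice.}
The coherent subsheaves $F^k=V\cap F^k_K$ form a transverse filtration of
$V$. Its associated graded $G=\gr V$ embeds in $\gr V_K\cong E_K$ as a
coherent $\theta$-invariant $\cO_{X_R}$-submodule, and $G[1/t]=E_K$. Since
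$G$ and $E_R$ are both coherent, each is carried into the other by a power
of $t$. After multiplying the isomorphism $\gr V_K\cong E_K$ by a suitable
power of $t$, we may thus assume that, for some $N\geq1$,
\[
 t^NE_R\subseteq G\subseteq E_R,\qquad G\not\subseteq tE_R .
\]
We will show that $G=E_R$.

\smallskip
\emph{Step 2: a direct summand.}
Regard all these sheaves as quasi-coherent sheaves on $X$, by pushing
forward along $X_R\to X$. This morphism is affine, so the pushforward is
exact. Then $V$ is a quasi-coherent sheaf on $X$ with a connection and a
transverse filtration, its associated graded is $G$, and
$E_R=E\otimes_\C R$. Since
$R=\C\oplus\C t\oplus\dots\oplus\C t^{N-1}\oplus t^NR$, we have
\[
 E_R=P\oplus t^NE_R,\qquad P=E\oplus tE\oplus\dots\oplus t^{N-1}E .
\]
Both summands are $\theta$-invariant, because $\theta$ does not depend on
$t$. As $G$ contains $t^NE_R$, we obtain a $\theta$-invariant decomposition
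\begin{equation}\label{split}
 G=Q\oplus t^NE_R,\qquad Q=G\cap P .
\end{equation}
Here $Q$ is a quasi-coherent subsheaf of $P\cong E^{\oplus N}$, hence a
vector bundle on the curve $X$. The sheaf $t^NE_R=E\otimes_\C t^NR$ is a
direct sum of copies of $E$. Lemma~\ref{weil} gives $\deg Q=0$.

\smallskip
\emph{Step 3: stability.}
For $0\leq j<N$, the sheaf
\[
 I_j=(Q\cap t^jE_R)/(Q\cap t^{j+1}E_R)\ \subseteq\ t^jE_R/t^{j+1}E_R\cong E
\]
is $\theta$-invariant, so $\deg I_j\leq0$. Since $Q\cap t^NE_R=0$, we have
$\sum_j\deg I_j=\deg Q=0$. Hence $\deg I_0=0$. By \eqref{split}, $I_0$ is
the image of $G$ in $E_R/tE_R$, which is nonzero by Step~1. So $I_0=E$ by
\eqref{stable}. This says that $E_R=G+tE_R$, and iterating gives
$E_R=G+t^NE_R=G$.

Each $\gr^kV$ is now a direct summand of $E_R$, hence a vector bundle on
$X_R$. So $F^\bullet$ is a filtration of $V$ by subbundles. Its reduction
modulo $t$ is therefore a transverse filtration of $V/tV$ with associated
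graded $(G/tG,\theta)=(E,\theta)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to make the usual reduction to curves. Let $S$ be as in (A),
with universal family $(V_s,\nabla_s)_{s\in S}$, and let $Z\subseteq S(\C)$
be the set of points of type $E$. This set is $\GL_n$-invariant, and
$q(Z)=W^1(p_0)$ by \eqref{leaf}. By (A), it suffices to show that $Z$ is
Zariski closed.

Any two gradings of $E$ for which $\theta$ has degree $-1$ differ by a
shift. Indeed, the difference of their grading operators commutes with
$\theta$, so it is a scalar by stability. Thus, once we normalize the
indices by $\gr^0\neq0$, the ranks and degrees of the $\gr^k$ are the same
for all transverse filtrations with associated graded $(E,\theta)$.

It follows that there is a scheme $Y$ of finite type over $S$ parametrizing
triples $(s,F^\bullet,\phi)$, where $F^\bullet$ is a normalized transverse
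filtration of $V_s$ by subbundles and
$\phi\colon(\gr V_s,\theta)\to(E,\theta)$ is an isomorphism. In detail, flags
of subbundles with given ranks and degrees form a locally closed subscheme
of a product of relative Quot schemes, and bundle isomorphisms
$\gr V_s\to E$ form an open subscheme of a relative Hom scheme (see
\cite{Ni} for these schemes). Transversality and compatibility with
$\theta$ are closed conditions. The image of $Y(\C)$ in $S(\C)$ is $Z$.

Suppose that $s\in S(\C)$ lies in the closure of $Z$ but not in $Z$. The
image of $Y$ is constructible by Chevalley's theorem, so there is an
integral curve $B\subseteq S$ through $s$ whose generic point $\eta$ lies in
this image. Choose a closed point of the fibre $Y_\eta$. Its residue field
$K$ is a finite extension of $\C(B)$. Let $R$ be the local ring, at a point
above $s$, of the normalization of $B$ in $K$. The morphism $\Spec R\to S$
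sends the closed point to $s$, and its restriction to $\Spec K$ lifts to
$Y$. So the pullback of the universal family to $X_R$ satisfies the
hypothesis of Proposition~\ref{spec}. Hence $s\in Z$, a contradiction.
\qed

\begin{remark}
The analogous leaves in $\MH$ need not be closed (see
\cite[\S1]{DS}). The step that distinguishes the two cases is the Leibniz
rule in Lemma~\ref{weil}. If $\nabla$ is replaced by a Higgs field, the
same construction gives a Higgs field on $\det Q$ instead of a connection,
and this places no restriction on $\deg Q$.
\end{remark}

\end{document}
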